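\documentclass[letterpaper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{tikz}

\title{A Short Proof that the Monotone Interleaving Distance is a Fr\'echet Distance}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Computational geometry}
\keywords{Ordered merge tree, interleaving distance, Fr\'echet distance, free space}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\dF}{d_\mathrm{F}}
\newcommand{\dMI}{d_\mathrm{MI}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A depth-first walk turns an ordered merge tree into a 1D curve, by recording the height along the way.
Beurskens, Ophelders, Speckmann and Verbeek proved that the Fr\'echet distance between two such curves equals the monotone interleaving distance between the trees.
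The difficult step is to obtain a matching of the curves from an interleaving of the trees.

We give a short, self-contained proof of this theorem.
An interleaving determines a nested family of boxes in the parameter space of the two curves, and one induction shows that each box can be crossed by a staircase that stays arbitrarily close to the required distance.
The induction does not distinguish between leaves, internal vertices, and points on edges.
\end{abstract}

\section{Introduction}\label{sec:introduction}
A merge tree records how the components of the sublevel sets of a function appear and join.
Two merge trees can be compared with the interleaving distance~\cite{MBW}, but this distance is NP-hard to compute (see \cite{AFNSW} and \cite[Appendix~A]{BOSV}) and ignores any left-to-right order in the data.
Motivated by braided rivers, Beurskens, Ophelders, Speckmann and Verbeek~\cite{BOSV} considered trees whose level sets are ordered, and interleavings that preserve these orders.
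Their main theorem states that the resulting \emph{monotone interleaving distance} is the Fr\'echet distance between two 1D curves that can be read off from the trees.
From this they derive a near-quadratic time algorithm.

Most of their proof is spent on turning an interleaving into a matching.
They map a walk on the first tree into the second tree, and then repair its image in two rounds: first they flatten the maximal \emph{violating subcurves}, and then they splice in walks on the maximal \emph{unvisited subtrees}.
This calls for two intermediate classes of curves, a rule for where each subtree is inserted, and nine lemmas to verify the outcome.

\subparagraph{Contributions.}
We prove the theorem in full, without constructing or repairing any walk on a tree.
There are two ingredients.
First, we represent each point of a tree by the interval of time that the walk spends in its subtree.
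An interleaving then becomes a nested family of boxes in the parameter space of the curves.
Secondly, since the Fr\'echet distance is an infimum, we can afford an error $\eta>0$, and so we inspect the boxes only at heights $\eta$ apart.
Every gap between these boxes is bridged in the same way, by one horizontal and one vertical segment, regardless of how the trees branch in between.

Section~\ref{sec:preliminaries} collects the definitions.
In Section~\ref{sec:curves} we state the theorem and prove both of its directions.
The heart of the argument is Lemma~\ref{lem:crossing}.

\subparagraph{Related work.}
The theorem and the definitions that it involves are those of~\cite{BOSV}, and we know of no other proof.
Monotone interleavings have since been used for visualisation~\cite{ParkView}.
Several ingredients of our proof have earlier sources.
The direction from matchings to interleavings is the stability argument of Morozov, Beketayev and Weber~\cite{MBW} with the order added, and it yields the same maps as in~\cite{BOSV}.
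For the converse we use just one map of the interleaving, through two properties that are essentially the \emph{$\delta$-good} conditions of Touli and Wang~\cite{TW} (see also~\cite{GMOTWW}).
The proof in~\cite{BOSV} rests on the same two properties, and it also lets one curve wait while the other passes a feature of height at most $2\delta$.
Our contribution is the induction over boxes, which replaces both rounds of repair.

Viewing an ordered tree as the ordered components of the sublevel sets of a function on an interval is standard.
See Duquesne~\cite{Duquesne} for real trees, and Curry~\cite{Curry} for merge trees; Curry also notes that ordered merge trees can be compared by interleavings.
Blank and Driemel~\cite{BD} give a different characterisation of the Fr\'echet distance in 1D, in terms of signatures and coupled visiting orders, which we do not use.

\section{Preliminaries}\label{sec:preliminaries}
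In this section, we fix our notation for ordered merge trees and for the two distances.

\subparagraph{Ordered merge trees.}
A \emph{merge tree} $(T,f)$ consists of a finite rooted tree $T$ with at least one edge, regarded as a topological space, and a continuous \emph{height} function $f\colon T\to\R\cup\{\infty\}$ that strictly increases towards the root and is infinite exactly at the root.
The \emph{ancestors} of a point $x$ are the points on the path from $x$ to the root, and $x$ is a \emph{descendant} of each of them.
We write $T_x$ for the subtree of descendants of $x$, and $x^\eps$ for the ancestor of $x$ at height $f(x)+\eps$, where $\eps\ge0$.
The tree is \emph{ordered} if each level set $f^{-1}(h)$ carries a total order $\le$ such that $x_1\le x_2$ implies $x_1^\eps\le x_2^\eps$.
We apply $\le$ and $<$ only to points of equal height.

\subparagraph{Monotone interleaving distance.}
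Let $(T,f)$ and $(T',f')$ be ordered merge trees and let $\delta\ge0$.
A \emph{$\delta$-shift map} is a continuous map $\alpha\colon T\to T'$ with $f'\circ\alpha=f+\delta$.
For a map that satisfies this equation, continuity is equivalent to
\begin{equation}\label{eq:ancestors}
  \alpha(x^\eps)=\alpha(x)^\eps\qquad\text{for all $x\in T$ and $\eps\ge0$.}
\end{equation}
Indeed, a continuous such map sends ascending paths to ascending paths.
Conversely, \eqref{eq:ancestors} places the image of each edge on one path to the root, where a point depends continuously on its height.
A $\delta$-shift map is \emph{monotone} if $x_1\le x_2$ implies $\alpha(x_1)\le\alpha(x_2)$.

\begin{definition}[\cite{BOSV,MBW}]
A \emph{monotone $\delta$-interleaving} is a pair of monotone $\delta$-shift maps $\alpha\colon T\to T'$ and $\beta\colon T'\to T$ such that $\beta(\alpha(x))=x^{2\delta}$ and $\alpha(\beta(y))=y^{2\delta}$ for all $x\in T$ and $y\in T'$.
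The \emph{monotone interleaving distance} $\dMI(T,T')$ is the least $\delta$ for which such a pair exists, or $\infty$ if there is none.
\end{definition}

\noindent
That a least value exists will be part of Theorem~\ref{thm:main}.

\subparagraph{Fr\'echet distance.}
Let $P,Q\colon[0,1]\to\R\cup\{\infty\}$ be continuous.
Their \emph{$\delta$-free space}~\cite{AG} is the closed set
\[
  F_\delta=\{(s,t)\in[0,1]^2 \mid P(s)\le Q(t)+\delta \text{ and } Q(t)\le P(s)+\delta\}.
\]
A path in $[0,1]^2$ is \emph{monotone} if both of its coordinates are non-decreasing.
A \emph{$\delta$-matching} is a monotone path in $F_\delta$ from $(0,0)$ to $(1,1)$, and the \emph{Fr\'echet distance} $\dF(P,Q)$ is the infimum of all $\delta$ that admit one.
(Remark~\ref{rem:bijections} covers the definition by increasing bijections.)
As usual, a finite infimum is attained.
When parameterised by $s+t$, monotone paths are $1$-Lipschitz in each coordinate, so by the Arzel\`a--Ascoli theorem any sequence of $(\delta+1/n)$-matchings has a uniformly convergent subsequence, and its limit is a $\delta$-matching.

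\section{Ordered Merge Trees and Their Curves}\label{sec:curves}
In this section, we describe the curve of an ordered merge tree and prove the theorem.

\subparagraph{Induced curves.}
An \emph{in-order curve} on $T$ is a depth-first walk $\tau\colon[0,1]\to T$.
That is, $\tau$ starts and ends at the root, runs through each edge once downwards and once upwards, possibly with pauses, and visits $x_1$ only before $x_2$ whenever $x_1<x_2$.\footnote{In~\cite{BOSV} the walk is described by counting visits: a point with $d$ edges going down from it is visited $d+1$ times. This is the same notion. In particular, a point inside an edge is then visited twice, and both visits are used up by the descent to the lower end of that edge and the return from it.}
The \emph{induced curve} $f\circ\tau$ is unique up to reparameterisation.

From now on, $\tau$ and $\tau'$ are in-order curves on $T$ and $T'$, with induced curves $P=f\circ\tau$ and $Q=f'\circ\tau'$.
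For points $x\in T$ and $y\in T'$ other than the roots, we define
\[
  I(x)=\tau^{-1}(T_x)\qquad\text{and}\qquad J(y)=\tau'^{-1}(T'_y).
\]
Clearly $I(x)\subseteq I(x^\eps)$ and $J(y)\subseteq J(y^\eps)$.

\begin{lemma}\label{lem:intervals}
For $h\in\R$, the sets $I(x)$ with $f(x)=h$ are closed intervals, and $P=h$ at their endpoints.
They are the components of $\{s\mid P(s)\le h\}$, and they appear from left to right in the order of the points $x$.
The same holds for $J$ and $Q$.
\end{lemma}
\begin{proof}
The walk enters and leaves $T_x$ exactly once, along the edge above $x$.
So $I(x)$ is a closed interval that begins and ends with a visit to $x$, and these intervals are ordered as claimed.
The finitely many subtrees $T_x$ with $f(x)=h$ partition the points of height at most $h$, so their intervals partition $\{s\mid P(s)\le h\}$ and are its components.
\end{proof}

\noindent
We can now state the main theorem of Beurskens et al.

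\begin{theorem}[\cite{BOSV}]\label{thm:main}
For every $\delta\ge0$, the trees $T$ and $T'$ admit a monotone $\delta$-interleaving if and only if $\dF(P,Q)\le\delta$.
In particular, $\dF(P,Q)=\dMI(T,T')$.
\end{theorem}

\noindent
We treat the two implications in turn.

\subsection{From matchings to monotone interleavings.}
A matching nests the intervals of either tree inside those of the other, which gives the two maps.

\begin{lemma}\label{lem:forward}
If $\dF(P,Q)\le\delta$, then there is a monotone $\delta$-interleaving.
\end{lemma}
\begin{proof}
Take a $\delta$-matching $r\mapsto(u(r),v(r))$, $r\in[0,1]$.
Since $\tau\circ u$ and $\tau'\circ v$ are again in-order curves, we may assume that $Q\le P+\delta$ and $P\le Q+\delta$ pointwise.
Let $x\in T$ have finite height.
Then $Q\le f(x)+\delta$ on the interval $I(x)$, so by Lemma~\ref{lem:intervals} there is a unique point $\alpha(x)$ of height $f(x)+\delta$ with $I(x)\subseteq J(\alpha(x))$.
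Symmetrically, there is a unique point $\beta(y)$ of height $f'(y)+\delta$ with $J(y)\subseteq I(\beta(y))$.
We let both maps send root to root.

By Lemma~\ref{lem:intervals}, two points of a tree coincide if they have equal height and their intervals meet.
Both $J(\alpha(x^\eps))$ and $J(\alpha(x)^\eps)$ contain $I(x)$, so \eqref{eq:ancestors} holds and $\alpha$ is a $\delta$-shift map.
Both $I(\beta(\alpha(x)))$ and $I(x^{2\delta})$ contain $I(x)$, so $\beta(\alpha(x))=x^{2\delta}$.
Lastly, if $x_1<x_2$, then $I(x_1)$ lies to the left of $I(x_2)$.
Hence $J(\alpha(x_1))$ cannot lie to the right of $J(\alpha(x_2))$, and so $\alpha(x_1)\le\alpha(x_2)$.
The statements for $\beta$ are symmetric.
\end{proof}

\subsection{From monotone interleavings to matchings.}\label{sec:backward}
Let $(\alpha,\beta)$ be a monotone $\delta$-interleaving.
The identities $x^{2\delta}=\beta(\alpha(x))$ and $w^{2\delta}=\alpha(\beta(w))$ give two properties of $\alpha$, after which we have no further need for $\beta$.
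\begin{enumerate}[({A}1)]
\item If $\alpha(x_1)=\alpha(x_2)$, then $x_1^{2\delta}=x_2^{2\delta}$.
\item For every $w\in T'$, the point $w^{2\delta}$ lies in the image $\im(\alpha)$.
\end{enumerate}

\subparagraph{Boxes.}
For a point $y\in\im(\alpha)$ other than the root, let $K(y)$ be the smallest interval that contains $I(x)$ for all $x\in\alpha^{-1}(y)$.
We call
\[
  B(y)=K(y)\times J(y)
\]
a \emph{box at level $f'(y)$}.
Its \emph{start} is its bottom left corner and its \emph{end} is its top right corner.
One box \emph{precedes} another if it lies strictly to the left of it and strictly below it.

\begin{lemma}\label{lem:boxes}
For every $h\in\R$, the boxes at level $h$ have the following properties.
\begin{enumerate}[({B}1)]
\item $B(y)\subseteq B(y^\eps)$ for all $\eps\ge0$, and $B(y_1)$ precedes $B(y_2)$ if $y_1<y_2$.
\item At the start and at the end of $B(y)$, we have $P=h-\delta$ and $Q=h$.
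\item We have $P\le h+\delta$ on $K(y)$, and $Q\le h$ on $J(y)$.
\item We have $P>h-\delta$ outside the union of their sides $K(y)$, and $Q>h-2\delta$ outside the union of their sides $J(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:intervals} throughout.

(B1) If $\alpha(x)=y$, then $\alpha(x^\eps)=y^\eps$ by \eqref{eq:ancestors}, which gives the inclusion.
If $y_1<y_2$, then by monotonicity every preimage of $y_1$ is smaller than every preimage of $y_2$, which gives the order.

(B2) Each endpoint of $K(y)$ is an endpoint of some $I(x)$ with $f(x)=h-\delta$, and $f'(y)=h$.

(B3) By (A1), the preimages of $y$ have a common ancestor at height $h+\delta$, and the interval of this ancestor contains $K(y)$.
The bound on $Q$ is immediate.

(B4) If $P(s)\le h-\delta$, then $s\in I(x)\subseteq K(\alpha(x))$ for some $x$ of height $h-\delta$.
If $Q(t)\le h-2\delta$, then $t\in J(w)\subseteq J(w^{2\delta})$ for some $w$ of height $h-2\delta$, and $w^{2\delta}\in\im(\alpha)$ by (A2).
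\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.6]
  \draw (0,0) rectangle (12,6.4);
  \draw[fill=black!8] (1.6,0.9) rectangle (4.6,2.6);
  \draw[fill=black!8] (7.4,3.9) rectangle (10.4,5.6);
  \draw[dashed] (1.6,0.9)--(4.6,2.6) (7.4,3.9)--(10.4,5.6);
  \draw[very thick,blue] (0,0)--(1.6,0)--(1.6,0.9)
        (4.6,2.6)--(7.4,2.6)--(7.4,3.9)
        (10.4,5.6)--(12,5.6)--(12,6.4);
  \fill (4.6,2.6) circle (3pt) (7.4,3.9) circle (3pt);
  \node[above] at (4.6,2.6) {\small $(s_1,t_1)$};
  \node[left] at (7.4,4.1) {\small $(s_2,t_2)$};
  \node at (2.4,2.15) {\small $B(z_1)$};
  \node at (8.2,5.15) {\small $B(z_2)$};
  \node[below] at (6,0) {\small $K(y)$};
  \node[left] at (0,3.2) {\small $J(y)$};
\end{tikzpicture}
\caption{Crossing the box $B(y)$. The grey boxes, one step of size $\eta$ lower, are crossed by induction. In each gap, first $P$ advances while $Q$ waits, and then $Q$ advances while $P$ waits.}
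\label{fig:crossing}
\end{figure}

\subparagraph{Crossing a box.}
We now descend through the levels in steps of size $\eta$ (see Figure~\ref{fig:crossing}).

\begin{lemma}\label{lem:crossing}
Let $\eta>0$. The start of each box $B(y)$ is joined to its end by a monotone path in $F_{\delta+\eta}$.
\end{lemma}
\begin{proof}
Let $h=f'(y)$, and let $z_1<\dots<z_k$ be the descendants of $y$ at height $h-\eta$ that lie in $\im(\alpha)$.
We use induction on $\lfloor(h-\min f')/\eta\rfloor$.
If this number is zero then $k=0$, so in all cases we may assume that each $B(z_i)$ has the required path.

By (B1), the boxes $B(z_1),\dots,B(z_k)$ lie in $B(y)$ and each precedes the next.
It remains to bridge the $k+1$ gaps before, between and after them; for $k=0$ the only gap is $B(y)$ itself.
Consider a gap, from $(s_1,t_1)$ to $(s_2,t_2)$.
Both points are starts or ends of boxes at level $h$ or $h-\eta$, so (B2) gives
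\begin{equation}\label{eq:corners}
  P(s_1),P(s_2)\in[h-\delta-\eta,\;h-\delta]
  \qquad\text{and}\qquad
  Q(t_1),Q(t_2)\in[h-\eta,\;h].
\end{equation}
By (B1), any box at level $h-\eta$ other than the $B(z_i)$ lies in a box that precedes or follows $B(y)$.
Hence no box $B(z)$ at level $h-\eta$ has $K(z)$ meeting the interior of $[s_1,s_2]$, or $J(z)$ meeting the interior of $[t_1,t_2]$.
So (B4) at level $h-\eta$ and (B3) at level $h$, together with \eqref{eq:corners} at the endpoints, give
\begin{equation}\label{eq:ranges}
  P([s_1,s_2])\subseteq[h-\delta-\eta,\;h+\delta]
  \qquad\text{and}\qquad
  Q([t_1,t_2])\subseteq[h-2\delta-\eta,\;h].
\end{equation}
Comparing \eqref{eq:corners} with \eqref{eq:ranges}, we see that $Q(t_1)$ is within $\delta+\eta$ of every value of $P$ on $[s_1,s_2]$, and that $P(s_2)$ is within $\delta+\eta$ of every value of $Q$ on $[t_1,t_2]$.
Thus the segments from $(s_1,t_1)$ to $(s_2,t_1)$ and on to $(s_2,t_2)$ lie in $F_{\delta+\eta}$.
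\end{proof}

\noindent
All that is left are the parts of the curves near the roots.

\begin{lemma}\label{lem:backward}
If there is a monotone $\delta$-interleaving, then $\dF(P,Q)\le\delta$.
\end{lemma}
\begin{proof}
Choose $h$ such that all vertices of $T$ and $T'$, except the roots, lie below height $h-2\delta$.
From there upwards, both trees consist only of the edges at their roots.
So $\alpha$ maps the points at height $h-\delta$ to the points at height $h$ injectively by (A1), and surjectively by (A2).
The boxes at level $h$ therefore pair the components of $\{s\mid P(s)\le h-\delta\}$ with those of $\{t\mid Q(t)\le h\}$, one to one and in order.

Before the first box, $P+\delta$ and $Q$ both descend from $\infty$ to $h$.
Between consecutive boxes both ascend to $\infty$ and descend to $h$ again, and after the last box both ascend to $\infty$.
We traverse these parts keeping $Q=P+\delta$, and we cross the boxes by Lemma~\ref{lem:crossing}.
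This gives a $(\delta+\eta)$-matching for every $\eta>0$.
\end{proof}

\noindent
Lemmas~\ref{lem:forward} and~\ref{lem:backward} together prove Theorem~\ref{thm:main}.

\begin{remark}\label{rem:bijections}
Beurskens et al.\ introduce $\dF$ through increasing bijections of $[0,1]$, and then work with reparameterised pairs of in-order curves, as we do.
For walks $\tau$ and $\tau'$ without pauses, Theorem~\ref{thm:main} holds for the definition by bijections as well.
The graph of such a bijection is a monotone path, so Lemma~\ref{lem:forward} still applies.
The path of Lemma~\ref{lem:backward} is strictly increasing in both coordinates outside the boxes at level $h$.
These boxes have positive width and height, and on their sides $P$ and $Q$ are finite and uniformly continuous.
Inside each of them, replace the path $\gamma$ by $(1-\eps)\gamma+\eps\ell$, where $\ell$ runs linearly along the diagonal of the box.
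For small $\eps>0$, the result is the graph of an increasing bijection and lies in $F_{\delta+2\eta}$.
\end{remark}

\section{Concluding Remarks}\label{sec:conclusion}
We have shown that a matching can be read off from a monotone interleaving by one induction over nested boxes.
The argument gives slightly more, because Section~\ref{sec:backward} uses only that $\alpha$ is a monotone $\delta$-shift map satisfying (A1) and (A2).
Touli and Wang~\cite{TW} call a $\delta$-shift map \emph{$\delta$-good} if $x_1^{2\delta}$ is an ancestor of $x_2^{2\delta}$ whenever $\alpha(x_1)$ is an ancestor of $\alpha(x_2)$, and every point of $T'$ has an ancestor in $\im(\alpha)$ that is at most $2\delta$ higher.
The first condition implies (A1), and by \eqref{eq:ancestors} the second implies (A2).
A single monotone $\delta$-good map therefore gives $\dF(P,Q)\le\delta$, and then Lemma~\ref{lem:forward} gives a monotone $\delta$-interleaving.
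In~\cite{BOSV} this implication is proved separately, by way of labelled merge trees.

\end{document}
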